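\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\vol}{{\rm Volume}}
\newcommand{\area}{{\rm Area}}
\newcommand{\Cr}{{\rm cr}}
\newcommand{\tw}{{\rm tw}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title{Cusp volumes of alternating knots without twisted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

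\begin{abstract}
We give a short proof of the theorem of Lackenby and Purcell that the cusp volume of a hyperbolic alternating knot is comparable to its twist number. The only surfaces involved are the two ordinary checkerboard surfaces. The constant in the lower bound improves by more than seven orders of magnitude.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the hyperbolic geometry of an alternating knot can be estimated from its diagram. Lackenby showed that the twist number determines the volume up to a bounded factor \cite{lackenby}. Answering a question of Thistlethwaite, Lackenby and Purcell showed that it does the same for the cusp area \cite{lp:cusp}. Their lower bound depends on a family of immersed surfaces, whose properties are established in a long companion paper \cite{lp:twisted}. In this paper, we give a direct proof that needs no such surfaces.

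\begin{theorem}\label{thm:main}
Suppose that the hyperbolic knot $K$ has a prime, twist reduced, alternating diagram $D$. Then the maximal cusp $C$ of $S^3\setminus K$ satisfies
\[ 10^{-11}\,\tw(D) < \area(\bdy C) < 10\sqrt{3}\,(\tw(D)-1). \]
\end{theorem}

This contains \cite[Theorem~1.1]{lp:cusp}, where the lower bound is $2.278\times 10^{-19}\,(\tw(D)-2)$. The upper bound is the same as theirs, and follows at once from known estimates on volume. Our work concerns the lower bound.

The constants in the applications of \cite{lp:cusp} improve accordingly. For example, the meridian of $K$ has length less than $3$ by \cite{acfgk}, and the product of the lengths of two distinct slopes is at least $\area(\bdy C)$. This gives the following.

\begin{corollary}
For $K$ and $D$ as above, each non-meridional slope on $\bdy C$ is longer than $3\times 10^{-12}\,\tw(D)$.
\end{corollary}

\subsection{Alternating diagrams}
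We view $D$ as a $4$--valent graph on the sphere, with $\Cr(D)$ vertices. It is \emph{prime} if a simple closed curve that crosses it at just two points, away from the crossings, always has a side with no crossings. It follows that the closure of each region is a disc, and that two regions share at most one edge.

A \emph{twist region} is either a maximal row of bigons placed end to end, or a crossing that meets no bigon. There are $\tw(D)$ of these. No row closes up into a cycle, as $K$ is not a torus knot. The diagram is \emph{twist reduced} if, whenever two regions lie opposite each other at two crossings, a row of bigons runs between these regions from one crossing to the other.

\subsection{Cusps}
Write $S^3\setminus K=\HH^3/\Gamma$, and call the parabolic fixed points of $\Gamma$ \emph{ideal points}. The \emph{maximal cusp} $C$ is the largest horoball neighbourhood of the end that has embedded interior. It lifts to one horoball $H_v$ at each ideal point $v$.

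To \emph{view $\HH^3$ from $v$} is to use the upper half space model in which $H_v$ is the set of points of height at least $1$. Every other $H_w$ then has Euclidean diameter $\Delta(w)\leq 1$, and its distance from $H_v$ is $-\log \Delta(w)$. If $H_w$ and $H_{w'}$ are at distance $L\geq 0$ from each other, then
\begin{equation}\label{eq:horoballs}
|w-w'|^2=e^{L}\,\Delta(w)\,\Delta(w').
\end{equation}
Some horoball has diameter $1$, so every non-trivial element of $\Gamma$ fixing $v$ is a translation of length at least $1$. An element $z\mapsto (az+b)/(cz+d)$ of $\Gamma$, with $ad-bc=1$ and $c\neq 0$, takes $H_v$ to a horoball of diameter $|c|^{-2}$. Hence $|c|\geq 1$.

\subsection{Earlier work}
Before \cite{lp:cusp}, linear lower bounds were known for highly twisted knots \cite{purcell} and for $2$--bridge knots \cite{fkp}. Bavier has since extended the theorem to knots that alternate on other surfaces \cite{bavier}, again by means of twisted surfaces.

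We keep the overall plan of Lackenby and Purcell. One pleats the checkerboard surfaces, and observes that their cusps are large in proportion to their area. This forces many short arcs, which give large horoballs to pack into the cusp torus. The obstacle is that a twist region with many crossings can carry most of the area, and many homotopic copies of one arc. Lackenby and Purcell remove it by replacing the surfaces in all twist regions with at least $121$ crossings. They must then prove that the new surfaces are essential, and determine when arcs in them are homotopic.

Our proof sorts the twist regions by the \emph{length of their crossing arcs}, and pays no attention to the number of crossings. If the crossing arcs are long, then the arcs that the twist region repeats are also long, and so it does no harm. If they are short, then we leave the twist region out of the area count. This is possible because any horoball that comes near the omitted piece is near one of its vertices, and so gives a short arc anyway. Each of these two facts takes only a brief calculation.

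Several of our tools are borrowed. The cusp estimate in Lemma~\ref{lem:corners} is a local form of one in \cite{acfgk} and \cite{lp:cusp}; it also corresponds to the relation between edge labels in \cite{tt}. Lemma~\ref{lem:two-planes} adapts Lackenby's analysis of product discs \cite[Theorem~14]{lackenby}, and Proposition~\ref{prop:flanked} takes the place of \cite[Proposition~7.12]{lp:twisted}. The non-positive curvature used in Lemma~\ref{lem:planes} goes back to Weinbaum \cite{weinbaum}, and has been applied to arcs and checkerboard surfaces in \cite{sakuma-yokota, sakai-sakuma}. No result of \cite{lp:cusp} or \cite{lp:twisted} is assumed.

\subsection{Organization}
Section~\ref{sec:arcs} is combinatorial, and locates the arcs that occur many times in the checkerboard surfaces. In Section~\ref{sec:pleated}, we pleat the surfaces and make the two calculations mentioned above. Section~\ref{sec:count} contains the area count and the proof of Theorem~\ref{thm:main}.

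\section{Arcs in checkerboard surfaces}\label{sec:arcs}

\subsection{Polyhedra and planes}
We begin with the standard polyhedral decomposition; see \cite{menasco} or \cite[Section~3]{lackenby}. The red and blue checkerboard surfaces meet in the \emph{crossing arcs}, which join the two strands at each crossing. Together they cut $S^3\setminus K$ into a \emph{top} and a \emph{bottom} topological ideal polyhedron. Each region of $D$ gives a face, with one side for each of its crossings and one ideal vertex for each of its edges. Around a crossing arc there are four faces of alternating colours, and four wedges, alternately top and bottom.

Orient each edge of $D$ from its overcrossing to its undercrossing. This orients the boundary of every region. The boundary graph of each polyhedron is a copy of $D$, as follows:
\begin{equation}\label{eq:gluing}
\parbox{0.82\textwidth}{the vertex of a face given by an edge $e$ is the initial crossing of $e$ in the top polyhedron, and the terminal crossing of $e$ in the bottom polyhedron.}
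\end{equation}
In particular, the gluing turns each region by one notch.

From now on, polyhedra, faces and crossing arcs are usually lifted to $\HH^3$, so that their vertices are ideal points. A \emph{plane} is a component of the preimage of a checkerboard surface. Each plane separates $\HH^3$, and planes of the same colour are disjoint. The ideal points of a plane are the vertices of its faces.

The polyhedra at an ideal point $v$ cut a horosphere deep inside $H_v$ into squares, four around each corner. We call this the \emph{grid} at $v$. Its lines in one direction are red, and those in the other are blue.

\begin{lemma}\label{lem:planes}
Each plane $\Pi$ is simply connected, and has the following properties.
\begin{enumerate}
\item It meets a plane of the other colour in at most one crossing arc, and it meets the grid at any ideal point in at most one line.
\item Suppose a polyhedron $P$ has a face $F$ in $\Pi$. Any vertex of $P$ that is an ideal point of $\Pi$ is a vertex of $F$. Any face of $P$ whose plane crosses $\Pi$ shares a side with $F$.
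\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the square complex dual to the decomposition of $\HH^3$. It is a spine of $\HH^3$, and its hyperplanes are spines of the planes. The link of each vertex is the dual graph of $D$, which is bipartite and has no multiple edges. So $X$ is CAT(0); compare \cite[Proposition~II.5.43]{bh}.

We use two standard facts about CAT(0) square complexes \cite{bh, sageev, wise}. First, a hyperplane is a convex tree, and the closed cells that meet it form a convex subcomplex, its \emph{carrier}, which is the product of the tree with an interval. Second, a combinatorial map between such complexes that embeds each link as a full subgraph is an embedding with convex image. The second fact applies to the dual of the grid at $v$, whose links map to the $4$--cycles around the crossings of $D$. So this dual is a convex subcomplex of $X$. Intersections of convex sets are connected, which gives (1).

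Now suppose a hyperplane meets a convex subcomplex $Y$, and crosses an edge $e$ that has an endpoint in $Y$. The geodesic from this endpoint to a point of the hyperplane in $Y$ lies both in $Y$ and in the carrier. It therefore starts along $e$, or through the interior of a square containing $e$, and so $e\subset Y$. Apply this to the edge dual to $F$, taking $Y$ to be the dual of a grid or the carrier of a crossing hyperplane. This gives (2).
\end{proof}

Thus the faces of $\Pi$ are arranged in a tree, in which the faces with a given vertex $w$ form a line. In particular, the vertices of a face are distinct. If a face $F$ of $\Pi$ does not have $w$ as a vertex, then exactly one side of $F$ separates it from that line. We say that $w$ lies \emph{behind} this side.

\begin{lemma}\label{lem:two-planes}
Let $F$ and $F'$ be faces of a polyhedron $P$ that are opposite at a vertex $v$. Let $w$ be an ideal point of both their planes. Then either $w$ is a vertex of both $F$ and $F'$, or $w$ lies behind a side of $F$ that has an endpoint on $F'$.
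\end{lemma}

\begin{proof}
Call the planes $\Pi$ and $\Pi'$. If $w$ is a vertex of $F$, then it is a vertex of $F'$ by Lemma~\ref{lem:planes}(2). So suppose $w$ lies behind the side $s$ of $F$. Let $G$ be the other face of $P$ along $s$, and let $B$ be its plane.

If $w$ were an ideal point of $B$, then $B$ and $\Pi$ would cross in the grid at $w$. This is impossible, since $B\cap\Pi=s$ does not end at $w$. Hence $B$ separates $P$ from the grid at $w$, and so $\Pi'$ crosses $B$. By Lemma~\ref{lem:planes}(2), $G$ shares a side $s'$ with $F'$. It remains to show that $s$ and $s'$ have a common endpoint. Suppose they do not.

Let $P_1$ be the polyhedron on the other side of $G$, and let $F_1\subset \Pi$ and $F_1'\subset \Pi'$ be its faces along $s$ and $s'$. The point $w$ is a vertex of $F_1$, or lies behind a side of $F_1$ other than $s$. So far we have not used $v$, so the same reasoning applies in $P_1$. It shows that $F_1$ and $F_1'$ either share a vertex, or both border some face other than $G$.

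Now regard all these faces as regions of $D$. Draw a simple closed curve from the crossing $v$ through $F$, $G$ and $F'$, and back to $v$. Since the gluing turns $G$ by one notch, $F_1$ and $F_1'$ are the regions that come next after $F$ and $F'$ around $G$, in the same direction. As $s$ and $s'$ are not adjacent, these four regions are distinct, and the curve separates $F_1$ from $F_1'$. So $F_1$ and $F_1'$ share no crossing, and no region other than $G$ borders both. This is a contradiction.
\end{proof}

\subsection{Runs}
Group the crossings of a region according to which region lies opposite it there, and call the groups \emph{runs}. As $D$ is twist reduced, a run is either a single crossing or all the crossings of a twist region. A twist region with $n\geq 2$ crossings is a run of the two regions alongside it. Every region has at least two runs, since otherwise $D$ would have a nugatory crossing or a closed cycle of bigons.

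In a face $F$, a run of $n\geq 1$ crossings appears as $n$ consecutive sides. We list their vertices as $p_0,\dots,p_n$, following the orientation, and call $p_1,\dots,p_{n-1}$ the \emph{inner} vertices. These correspond to edges of $D$ that border bigons. Let $P^+$ and $P^-$ be the top and bottom polyhedra that contain $F$. By \eqref{eq:gluing},
\begin{equation}\label{eq:run}
\parbox{0.82\textwidth}{the crossings of the run are the vertices $p_1,\dots,p_n$ in $P^+$, and the vertices $p_0,\dots,p_{n-1}$ in $P^-$.}
\end{equation}
In each case, a single face lies opposite $F$ at all these vertices, and it shares no other vertex with $F$.

\begin{lemma}\label{lem:shift}
If $n\geq 2$, then some $g\in\Gamma$ satisfies $g(p_k)=p_{k+2}$ for $0\leq k\leq n-2$.
\end{lemma}

\begin{proof}
Let $F'$ be the face of $P^+$ opposite $F$ along the run. Let $F''$ be the face opposite $F'$ along the same crossings, in the bottom polyhedron containing $F'$. Denote the vertices of the run in these faces by $p_k'$ and $p_k''$. The two edges of a bigon point in opposite directions, so \eqref{eq:run} gives $p_k=p'_{n+1-k}$ for $1\leq k\leq n$, and $p'_j=p''_{n-1-j}$ for $0\leq j\leq n-1$. Hence $p''_k=p_{k+2}$ for $0\leq k\leq n-2$. The faces $F$ and $F''$ are lifts of the same region, so we may take $g$ with $g(F)=F''$.
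\end{proof}

\subsection{Homotopic arcs}
An \emph{arc} is a triple $(\Pi,v,w)$, where $v$ and $w$ are distinct ideal points of the plane $\Pi$. Its \emph{length} is the distance in $\HH^3$ between $H_v$ and $H_w$. It \emph{starts in} a face $F$ of $\Pi$ if $v$ is a vertex of $F$, and $w$ either is a vertex of $F$ or lies behind a side that does not end at $v$. Arcs with the same $v$ and $w$ are homotopic, and we must avoid counting them repeatedly.

\begin{define}
Two planes are \emph{adjacent at $v$} if they contain neighbouring parallel lines of the grid at $v$. The arc $(\Pi,v,w)$ is \emph{flanked} if $w$ is an ideal point of both planes adjacent to $\Pi$ at $v$.
\end{define}

\begin{lemma}\label{lem:four}
For given $v$ and $w$, at most four arcs $(\Pi,v,w)$ are not flanked.
\end{lemma}

\begin{proof}
List the red planes at $v$ in order, as $\Pi_i$ for $i\in\mathbb{Z}$. If $i<j<k$, then $\Pi_j$ separates $\Pi_i$ from $\Pi_k$. So the indices of the planes that meet the grid at $w$ form an interval, and only its ends give unflanked arcs. The same holds for the blue planes.
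\end{proof}

\begin{prop}\label{prop:flanked}
Suppose that $(\Pi,v,w)$ is flanked and starts in $F$. Then $v$ is an inner vertex of a run of $F$, and $w$ either is an inner vertex of the same run or lies behind one of its sides.
\end{prop}

\begin{proof}
Consider the face of $P^\pm$ opposite $F$ at $v$. Let $V^\pm$ be the set of vertices it shares with $F$, and let $\Pi^\pm$ be its plane. Then $\Pi^+$ and $\Pi^-$ are the planes adjacent to $\Pi$ at $v$. By Lemma~\ref{lem:two-planes}, either $w\in V^+\cap V^-$, or $w$ lies behind a side $s$ of $F$ that meets both $V^+$ and $V^-$. Here $w\neq v$, and $s$ does not end at $v$.

If $v$ is not an inner vertex, then it ends one run and begins another. By \eqref{eq:run}, $V^+\setminus\{v\}$ consists of the inner vertices of the first, and $V^-\setminus\{v\}$ of those of the second. Then neither alternative can hold.

So $v$ is an inner vertex of a run $p_0,\dots,p_n$, and we have $V^+=\{p_1,\dots,p_n\}$ and $V^-=\{p_0,\dots,p_{n-1}\}$. The proposition follows, unless $F$ has exactly one side $s$ outside the run, joining $p_n$ to $p_0$, and $w$ lies behind $s$. We now rule this out.

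Let $F_1$ be the face of $\Pi$ across $s$. The side $s$ is a run of $F$ by itself, and hence also a run of $F_1$. In both faces, its first vertex is the end on the understrand, which is $p_n$. The plane $\Pi^+$ is adjacent to $\Pi$ at $p_n$, on the side of $P^+$. The polyhedron containing $F_1$ on that side is a bottom one. By \eqref{eq:run}, its face opposite $F_1$ at $p_n$, which lies in $\Pi^+$, shares only $p_n$ with $F_1$. So by Lemma~\ref{lem:two-planes}, $w$ lies behind a side of $F_1$ that ends at $p_n$. The same argument with $\Pi^-$ shows that this side ends at $p_0$. It is not $s$, so $F_1$ is a bigon.

Now $F_1$ is in the position that $F$ was in, with $s$ as its run and with $\Pi^+$ and $\Pi^-$ interchanged. The previous paragraph did not use $n\geq 2$, so it can be repeated indefinitely. But each step moves one face closer to the faces with vertex $w$, which is a contradiction.
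\end{proof}

\section{Pleated surfaces and twist regions}\label{sec:pleated}

\subsection{Pleating}
Let $S$ be the disjoint union of the two checkerboard surfaces, with each bigon collapsed to an arc. For a run with $n\geq 2$ crossings, call the polygon with vertices $p_0,\dots,p_n$ a \emph{cap}. Distinct caps have disjoint interiors. Triangulate the faces of $S$ by diagonals, so that each cap is a union of triangles. A cap contains $n-1$ triangles. Since $D$ has $\Cr(D)+2$ regions, the total number of triangles is
\[ 4\,\Cr(D)-2(\Cr(D)+2)=2\,\Cr(D)-4. \]

Each lifted triangle has three distinct vertices, and we map it to the geodesic ideal triangle that they span. This is the usual construction of a pleated surface \cite[Chapter~8]{thurston}. It gives $S$ a hyperbolic metric, which is complete because the horocyclic arcs cut out by a small cusp torus close up. Each plane $\Pi$ becomes a copy of $\HH^2$, with a $1$--Lipschitz map $f\colon\Pi\to\HH^3$ that is isometric on every triangle.

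When viewing $\HH^3$ from an ideal point $v$ of $\Pi$, we view $\Pi$ as the upper half plane with $v=\infty$, scaled so that $f$ preserves all sufficiently large heights. Since $f$ is $1$--Lipschitz, it never decreases height. So the horodisc $h_v$ of points of height at least $1$ maps into $H_v$. It follows that these horodiscs have disjoint interiors, and that the Euclidean diameter $\delta(w)$ of $h_w$ satisfies
\[ \delta(w)\leq\Delta(w)\leq 1. \]
At the two ends of a crossing arc, the horodiscs are the same distance apart as the horoballs. Formula \eqref{eq:horoballs} also holds for horodiscs.

The faces with vertex $v$ project vertically onto closed intervals that tile $\RR$. We call these intervals \emph{corners}. The arc $(\Pi,v,w)$ starts in such a face exactly when $w$ lies in its corner. Up to the action of $\Gamma$, each edge of $D$ has two corners, one for each region beside it, if we allow a bigon to have corners of width zero.

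\begin{lemma}\label{lem:corners}
The widths of the two corners at an edge of $D$ add up to at least $1$. In particular, the corner at an inner vertex of a cap has width at least $1$.
\end{lemma}

\begin{proof}
Let $x$ be the initial crossing of the edge, and view a top polyhedron from its vertex $x$. The two corners come from adjacent faces at this vertex. They are bounded by one common vertical crossing arc and two others. These other two are the lifts of the crossing arc at $x$ that lie on either side of the overstrand. So they differ by a meridian, and are at Euclidean distance at least $1$. The vertical projections to $\CC$ of the pleated triangles in the two corners form a path between them, whose length is the sum of the widths.
\end{proof}

\subsection{Tight and loose twist regions}
The two sides of a bigon have the same endpoints. So all the crossing arcs in a twist region have the same length.

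\begin{define}
A twist region with at least two crossings is \emph{tight} if this length is at most $\log 676=2\log 26$, and is \emph{loose} otherwise. We use the same words for its caps.
\end{define}

\begin{lemma}\label{lem:loose}
View $\Pi$ from an inner vertex of a loose cap. Then each non-vertical side of its run lies below height $1/13$. Any ideal point $w$ that is an endpoint of such a side, or lies behind it, has $\delta(w)<1/169$.
\end{lemma}

\begin{proof}
Say $p_k=\infty$. By symmetry, we need only treat the sides $p_jp_{j+1}$ with $k<j<n$. Let $\log\Lambda$ be the length of the crossing arcs, so that $\Lambda>676$. Put $\delta_j=\delta(p_j)$ and $\ell_j=|p_{j+1}-p_j|$, with $\ell_k=\infty$. Then $\delta_{k+1}=1/\Lambda$, and for $k<j<n$ we have
\[ \ell_j^2=\Lambda\,\delta_j\,\delta_{j+1}, \qquad \frac{\delta_j}{\ell_{j-1}}+\frac{\delta_j}{\ell_j}\geq 1. \]
The equation is \eqref{eq:horoballs}. The sum is the width of the corner at $p_j$, so the inequality is Lemma~\ref{lem:corners}.

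We claim that $\ell_j\leq 2\delta_j\leq 2/\Lambda$ for $k<j<n$. This is immediate for $j=k+1$. If it holds for $j$, then the equation gives $\delta_{j+1}\leq 2\ell_j/\Lambda\leq \ell_j/2\leq\delta_j$. The inequality at $j+1$ then gives $\ell_{j+1}\leq 2\delta_{j+1}$, proving the claim.

So the side $p_jp_{j+1}$ has height at most $1/\Lambda$. If $w\neq p_j$ lies in the closed interval below it, then $\delta(w)\,\delta_j\leq \ell_j^2\leq 4\delta_j^2$. Hence $\delta(w)\leq 4/\Lambda<1/169$.
\end{proof}

For the rest of the paper, we set $\epsilon=1/38000$.

\begin{lemma}\label{lem:tight}
View $\Pi$ from any of its ideal points $v$. If a tight cap $Q$ in $\Pi$ reaches above height $1/13$, then it has a vertex $w\neq v$ with $\Delta(w)>\epsilon$.
\end{lemma}

\begin{proof}
If $v$ is a vertex of $Q$, take $w$ to be a neighbouring vertex of the run. Otherwise, regard the vertices $p_0,\dots,p_n$ of $Q$ as points of $\CC$. Some side of $Q$ reaches above height $1/13$, and so does its geodesic image in $\HH^3$. Hence two of the vertices are more than $2/13$ apart.

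Suppose that $\Delta(p_k)\leq\epsilon$ for all $k$, and put $\eta=1/729$. By \eqref{eq:horoballs},
\[ |p_{k+1}-p_k|\leq 26\,\epsilon<\eta/2. \]
Let $g(z)=(az+b)/(cz+d)$, with $ad-bc=1$, be the element given by Lemma~\ref{lem:shift}. It moves $p_0$ a positive distance less than $1$, so it is not a translation. Hence $|c|\geq 1$. Consider the quadratic polynomial
\[ q(z)=(cz+d)(z-g(z))=cz^2+(d-a)z-b. \]
The identity $g(z)-g(z')=(z-z')/\big((cz+d)(cz'+d)\big)$, with $z'=g(z)$, gives
\[ q(z)\,q(g(z))=(z-g(z))^2. \]
So for $0\leq k\leq n-2$, we have $|q|<\eta$ at one of $p_k$ and $p_{k+2}$. Since $|c|\geq 1$, that point is within $\sqrt{\eta}$ of a root of $q$. The polygonal path $p_kp_{k+1}p_{k+2}$ has length less than $\eta$, and so lies within $\sqrt\eta+\eta=28/729$ of this root.

Thus the whole path $p_0\cdots p_n$ is covered by two discs of radius $28/729$. As it is connected, its diameter is at most $112/729$. This is less than $2/13$, a contradiction.
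\end{proof}

\section{Counting short arcs}\label{sec:count}

\subsection{The area count}
Call an arc $(\Pi,v,w)$ \emph{good} if it is not flanked and its length is less than $\log(1/\epsilon)$. The second condition says that $\Delta(w)>\epsilon$ when viewed from $v$.

\begin{prop}\label{prop:count}
There are more than $\tw(D)/8$ orbits of good arcs under $\Gamma$.
\end{prop}

\begin{proof}
Let $b$ be the number of bigons in tight twist regions, and put $m=\Cr(D)-b$. A twist region with $n$ crossings has $n-1$ bigons, so $m\geq\tw(D)$. The tight caps contain $2b$ triangles. So the rest of $S$, which we call $S'$, has area $2\pi(m-2)$.

Exactly $2m$ edges of $D$ do not border one of these $b$ bigons. For each such edge, use Lemma~\ref{lem:corners} to choose an open interval of length $1/2$ in one of its two corners, and lift these choices equivariantly. A corner contains at most one chosen interval, and it contains none if it is at an inner vertex of a tight cap.

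Let $I$ be a chosen interval at the ideal point $v$ of $\Pi$, and view $\Pi$ from $v$. The \emph{strip} over $I$ is $I\times(1/13,\infty)$. It has area $13/2>2\pi$. Say that $I$ is \emph{blocked} if at least one of the following holds:
\begin{enumerate}
\item[(a)] the strip meets the interior of a tight cap;
\item[(b)] the strip contains a point $(x,y)$ with $(x-w)^2+y^2\leq\delta(w)$, for some ideal point $w\neq v$ of $\Pi$.
\end{enumerate}

\medskip
\noindent{\bf Claim 1.} More than $m$ of the $2m$ orbits of intervals are blocked.
\medskip

The inequality in (b) says that the signed distance from $(x,y)$ to $h_w$ is at most that to $h_v$. So the strip over an unblocked interval is strictly closer to its own horodisc than to any other. Two such strips in $\Pi$ at different ideal points are therefore disjoint. So are two at the same ideal point, as their intervals are disjoint. Hence the unblocked strips embed disjointly in $S'$. Comparing areas, there are at most $m-2$ of them, which proves the claim.

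\medskip
\noindent{\bf Claim 2.} If $I$ is blocked, then there is a good arc $(\Pi,v,w)$ such that $w$ lies in the corner containing $I$, or within distance $1$ of $I$.
\medskip

Suppose first that the strip meets the interior of a tight cap $Q$. Let $w$ be the vertex of $Q$ given by Lemma~\ref{lem:tight}. No crossing arc passes through the interior of $Q$, so $w$ lies in the corner containing $I$. Suppose that $(\Pi,v,w)$ is flanked. By Proposition~\ref{prop:flanked}, this corner is at an inner vertex of a cap $Q'$, and $Q'$ is loose because the corner contains $I$. By Lemma~\ref{lem:loose}, the strip misses the sides of the run of $Q'$. Hence $Q$ lies behind the remaining side $p_0p_n$ of $Q'$, and so $w$ lies in the closed interval below that side. This contradicts the description of $w$ in Proposition~\ref{prop:flanked}. So the arc is good.

Now suppose that (b) holds. Then $w$ is within distance $1$ of $I$, and $\Delta(w)\geq\delta(w)>1/169$. So we are done unless $(\Pi,v,w)$ is flanked. In that case, Proposition~\ref{prop:flanked} and Lemma~\ref{lem:loose} show that $w$ lies in the corner at an inner vertex of a tight cap. Move along $\RR$ from $I$ towards $w$, and let $w'$ be the first point that lies in a corner of this kind. Then $(\Pi,v,w')$ is a crossing arc of a tight twist region. It also bounds the preceding corner. That corner is not at an inner vertex of a tight cap, by the choice of $w'$. Nor is it at an inner vertex of a loose cap, since the crossing arcs there are longer. By Proposition~\ref{prop:flanked}, $(\Pi,v,w')$ is not flanked, and so it is good. This proves the claim.

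\medskip

Finally, fix a good arc $(\Pi,v,w)$. At most two corners at $v$ contain $w$, and at most six chosen intervals come within distance $1$ of $w$. So this arc serves for at most eight intervals in Claim~2. The proposition now follows from Claim~1.
\end{proof}

\subsection{The cusp area}
It remains to pack horoballs into the cusp torus.

\begin{named}{Theorem \ref{thm:main}}
Suppose that the hyperbolic knot $K$ has a prime, twist reduced, alternating diagram $D$. Then the maximal cusp $C$ of $S^3\setminus K$ satisfies
\[ 10^{-11}\,\tw(D) < \area(\bdy C) < 10\sqrt{3}\,(\tw(D)-1). \]
\end{named}

\begin{proof}
View $\HH^3$ from an ideal point $v$. Since $K$ is a knot, $\Gamma$ acts transitively on ideal points, so every orbit of good arcs has a representative $(\Pi,v,w)$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:four}, the ideal points $w$ with $\Delta(w)>\epsilon$ fall into more than $\tw(D)/32$ orbits under the stabiliser of $v$. By \eqref{eq:horoballs}, any two of these points are more than $\epsilon$ apart. So the discs of radius $\epsilon/2$ about them give more than $\tw(D)/32$ disjoint embedded discs in $\bdy C$. Therefore
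\[ \area(\bdy C)>\frac{\tw(D)}{32}\cdot\frac{\pi}{4\cdot 38000^2}>10^{-11}\,\tw(D). \]

The upper bound is obtained as in \cite{lp:cusp}. Let $v_3$ be the volume of a regular ideal tetrahedron. B\"or\"oczky's bound on the density of horoball packings \cite{boroczky} gives
\[ \vol(C)\leq \frac{\sqrt3}{2v_3}\,\vol(S^3\setminus K). \]
In the appendix to \cite{lackenby}, Agol and D.~Thurston bound the volume of the augmented link of $D$ by $10v_3(\tw(D)-1)$. The knot complement is a Dehn filling of that link complement, and so its volume is strictly smaller. Since $\area(\bdy C)=2\,\vol(C)$, we conclude that $\area(\bdy C)<10\sqrt3\,(\tw(D)-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acfgk}
C.~Adams, A.~Colestock, J.~Fowler, W.~Gillam, and E.~Katerman, \emph{Cusp size bounds from singular surfaces in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 727--741.

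\bibitem{bavier}
B.~Bavier, \emph{Cusp volumes of alternating knots on surfaces}, arXiv:2007.09088.

\bibitem{boroczky}
K.~B\"or\"oczky, \emph{Packing of spheres in spaces of constant curvature}, Acta Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

\bibitem{bh}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem{fkp}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Cusp areas of Farey manifolds and applications to knot theory}, Int. Math. Res. Not. (2010), 4434--4497.

\bibitem{lackenby}
M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{lp:cusp}
M.~Lackenby and J.~S. Purcell, \emph{Cusp volumes of alternating knots}, Geom. Topol. \textbf{20} (2016), 2053--2078.

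\bibitem{lp:twisted}
M.~Lackenby and J.~S. Purcell, \emph{Essential twisted surfaces in alternating link complements}, Algebr. Geom. Topol. \textbf{16} (2016), 3209--3270.

\bibitem{menasco}
W.~W. Menasco, \emph{Polyhedra representation of link complements}, Low-dimensional topology (San Francisco, 1981), Contemp. Math., vol.~20, Amer. Math. Soc., 1983, pp.~305--325.

\bibitem{purcell}
J.~S. Purcell, \emph{Cusp shapes under cone deformation}, J. Differential Geom. \textbf{80} (2008), 453--500.

\bibitem{sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem{sakai-sakuma}
S.~Sakai and M.~Sakuma, \emph{Two-parabolic-generator subgroups of hyperbolic 3-manifold groups}, arXiv:2302.11031.

\bibitem{sakuma-yokota}
M.~Sakuma and Y.~Yokota, \emph{An application of non-positively curved cubings of alternating links}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3167--3178.

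\bibitem{tt}
M.~Thistlethwaite and A.~Tsvietkova, \emph{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. \textbf{14} (2014), 1307--1337.

\bibitem{thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

\bibitem{weinbaum}
C.~M. Weinbaum, \emph{The word and conjugacy problems for the knot group of any tame, prime, alternating knot}, Proc. Amer. Math. Soc. \textbf{30} (1971), 22--26.

\bibitem{wise}
D.~T. Wise, \emph{From riches to raags: 3-manifolds, right-angled Artin groups, and cubical geometry}, CBMS Regional Conference Series in Mathematics, vol.~117, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
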